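\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{remark}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title{Complete balanced metrics on $\C^n$ need not be flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n\geq2$ the space $\C^n$ carries a continuum of complete non-flat K\"ahler metrics which are balanced in the sense of Donaldson. For these $n$ this settles the question whether the Euclidean metric is the only complete balanced metric on $\C^n$. The metrics come from a gradient flow on the Taylor coefficients of the reproducing kernel. The flow starts from a lattice version of the Taub-NUT metric, tuned to have finite energy, and the a priori bounds come from comparison with a degenerate solution.
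\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the uniqueness of balanced metrics on the simplest non-compact complex manifold, the space $\C^n$.

Let $\Phi$ be a smooth strictly plurisubharmonic function on $\C^n$ and put $\omega=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\Phi$. Denote by $\mathcal H_\Phi$ the Hilbert space of entire functions $u$ with
$$\int_{\C^n}|u|^2e^{-\Phi}\,\frac{\omega^n}{n!}<\infty,$$
and by $K_\Phi$ its reproducing kernel. The metric $\omega$ is \emph{balanced} if $e^{-\Phi(z)}K_\Phi(z,z)$ is a positive constant. In that case $\omega$ is induced by a map into a projective Hilbert space whose center of mass, taken with the induced volume form, is a multiple of the identity. The notion was studied by Donaldson \cite{D1} on compact manifolds, where he proved uniqueness when the automorphism group is discrete. It was carried over to non-compact manifolds by Arezzo-Loi \cite{AL} and Engli\v s \cite{E}.

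The Euclidean potential $\Phi=|z|^2$ is balanced. It has been an open question, recorded for instance by Loi-Zedda \cite{LZ}, whether $\C^n$ has any other complete balanced metric, up to holomorphic isometry. Our main result is that it has many as soon as $n\geq2$.

\begin{theorem}\label{t:main}
For each $m>0$ there is an entire function $f_m(x_1,x_2)=\sum_{i,j\geq0}e^{\lambda_{ij}}x_1^ix_2^j$ with
\begin{equation}\label{e:asym}
\lambda_{ij}=-m(i-j)^2-\log\big(\min(i,j)!\big)+O\big(1+\min(i,j)+|i-j|^{3/2}\big),
\end{equation}
such that for every $n\geq2$ the potential
$$\Phi_m=\log f_m(|z_1|^2,|z_2|^2)+|z_3|^2+\cdots+|z_n|^2$$
defines a complete balanced metric on $\C^n$. None of these metrics is flat, and different values of $m$ give metrics that are not holomorphically isometric.
\end{theorem}

\begin{remark}
\begin{itemize}
\item Like the Euclidean metric, the examples are torus invariant, have all polynomials in $\mathcal H_\Phi$, and satisfy $e^{-\Phi}K_\Phi\equiv1$. So these extra conditions do not restore uniqueness.
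\item We do not treat $n=1$, and we do not claim that the theorem lists all torus invariant solutions.
\end{itemize}
\end{remark}

Here is the plan of the proof. Let $\N=\{0,1,\dots\}$, and let $\lambda=(\lambda_\alpha)_{\alpha\in\N^2}$ be real numbers such that $f(x)=\sum e^{\lambda_\alpha}x^\alpha$ is entire. The gradient of the convex function $\phi(t)=\log f(e^{t_1},e^{t_2})$ is a diffeomorphism from $\R^2$ onto the quadrant $Q=(0,\infty)^2$. Thus for each $y\in Q$ there is exactly one probability measure $p^\lambda_y$ on $\N^2$ that has mean $y$ and is of the form $e^{\lambda+L}$ with $L$ affine. It is given by $p_y^\lambda(\alpha)=e^{\lambda_\alpha}x^\alpha/f(x)$, where $x=e^t$ and $\nabla\phi(t)=y$. For $\Phi=\log f(|z_1|^2,|z_2|^2)$ the moment map $z\mapsto y$ sends $\omega^2/2$ to Lebesgue measure. Hence the monomials $e^{\lambda_\alpha/2}z^\alpha$ form an orthonormal basis of $\mathcal H_\Phi$ precisely when
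\begin{equation}\label{e:bal}
F_\alpha(\lambda):=\int_Qp^\lambda_y(\alpha)\,dy-1=0\qquad\text{for all }\alpha\in\N^2,
\end{equation}
and then $K_\Phi=e^\Phi$.

We attack \eqref{e:bal} with the strategy of J.~Sun and S.~Sun \cite{SS}, who solved a balancing problem on $\C$ for Lebesgue measure plus a point mass. They follow the gradient flow $\dot\lambda=-F(\lambda)$ of a Kempf-Ness function from explicit initial data of finite energy $\sum F_\alpha^2$, and damp the high modes to construct the flow. Then they bound each coefficient separately, modulo the symmetries, and take a diagonal limit.

Two new ingredients are needed here. The first is the initial data, which must be far from the Gaussian and still have finite energy. We take a lattice version of the Taub-NUT metric. The lattice causes errors of the same order as the curvature, and these are cancelled by combining two Taub-NUT profiles with different parameters. The second is the a priori bound. The Tauberian estimates of \cite{SS} rely on having one variable and a fixed measure. We use instead an exact degenerate solution, an infinite chain of copies of $\mathbb P^1\times\C$, to rule out destabilizing directions. The rescaling argument in this step is of the kind used by Donaldson \cite{D2} for toric varieties.

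Earlier results on $\C^n$ pointed towards rigidity. If $\omega^n/n!$ is replaced by Lebesgue measure, the Gaussian is the only radial solution on $\C$ by the theorem of Miles-Williamson \cite{MW}. Cuccu-Loi \cite{CL} extended this to potentials of the form $\sum\Phi_i(|z_i|^2)$. A natural candidate for a second balanced metric is the Taub-NUT metric, which LeBrun \cite{L} realized on $\C^2$, but Loi-Zedda-Zuddas \cite{LZZ} proved that it is not balanced. Theorem \ref{t:main} shows that it can be corrected. For balanced metrics on bounded domains see \cite{E,FT}, and see \cite{BEY} for a discussion of the known examples and partial uniqueness results.

Section 2 constructs the initial data and estimates its error. Section 3 sets up the flow, Section 4 contains the a priori bounds, and Section 5 completes the proof of Theorem \ref{t:main}.

\section{The initial data and its energy}

From now on $m>0$ is fixed, and the constants $C,c>0$ depend only on $m$. For $\alpha=(i,j)\in\N^2$ we write
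$$k=i-j,\qquad l=\min(i,j),\qquad s=\tfrac12(i+j)=l+\tfrac12|k|,$$
and we identify $\N^2$ with $\Z\times\N$ through $(k,l)$. The \emph{affine} functions are the combinations of $1,k,s$. Thus $j=l+k_-$ is affine, where $k_-=\max(-k,0)$, but $l$ is not. A signed measure on $\N^2$ is \emph{null} if it annihilates the affine functions.

For $\kappa\in\R$ let $\theta_\kappa$ be the probability measure on $\Z$ with mean $\kappa$ that is proportional to $e^{-mk^2+\xi k}$ for some $\xi$. It satisfies
$$\theta_{\kappa+1}(k+1)=\theta_\kappa(k)=\theta_{-\kappa}(-k)\leq Ce^{-c(k-\kappa)^2}.$$
Let $V(\kappa)$ be its variance, and let $\Pi_\kappa(k)$ be the monic quadratic polynomial orthogonal to $1$ and $k$ with respect to $\theta_\kappa$. We set
$$v=\int_0^1V\,d\kappa,\qquad w=\int_0^1\langle\theta_\kappa,\Pi_\kappa^2\rangle\,d\kappa,\qquad
\eta(\kappa)=\tfrac12\big(\langle\theta_\kappa,|k|\rangle-|\kappa|\big),\qquad\eta_0=\int_\R\eta\,d\kappa .$$
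The function $\eta$ is even and $0<\eta(\kappa)\leq Ce^{-c\kappa^2}$.

\begin{lem}\label{l:roots}
The equation $\beta^2-8v\beta+8w=0$ has two distinct positive roots $\beta_\pm$.
\end{lem}

\begin{proof}
As $v,w>0$, we need $w<2v^2$. The third and fourth cumulants of $\theta_\kappa$ are $VV'$ and $V(VV')'$. This gives $\langle\theta_\kappa,\Pi_\kappa^2\rangle=2V^2+V^2V''$, so by periodicity
$$\tfrac12w-v^2=\int_0^1(V-v)^2-\int_0^1VV'^2.$$
Since $V\geq\kappa(1-\kappa)$ on $[0,1]$, we have $v\geq\frac16$. Define $v_1\geq v$ by $v_1^{3/2}=\int_0^1V^{3/2}$. From $|V^{3/2}-v_1^{3/2}|\geq v_1^{1/2}|V-v_1|$ and Wirtinger's inequality,
$$\int_0^1(V-v)^2\leq\int_0^1(V-v_1)^2\leq6\int_0^1(V^{3/2}-v_1^{3/2})^2\leq\frac{27}{8\pi^2}\int_0^1VV'^2 .$$
The last integral is positive, because a constant $V$ would make $\theta_\kappa$ a normal distribution.
\end{proof}

By Lemma \ref{l:roots} there are real numbers $c_\pm$ with $c_++c_-=1$ and $c_+\beta_++c_-\beta_-=8\eta_0$. For an expression $U$ depending on $\beta$ we write $\Av U=c_+U|_{\beta_+}+c_-U|_{\beta_-}$. For $k\in\R$ and $s\geq0$ put
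$$\rho=\sqrt{k^2+\beta s},\qquad\sigma=\rho-|k|,\qquad
h(k,s)=\Av\Big(\rho-|k|\log\frac{|k|+\rho}{\sqrt\beta}\Big),$$
with $h(0,0)=0$. Our initial data is
\begin{equation}\label{e:initial}
\bar\lambda_\alpha=-mk^2-\log l!+h(k,s),
\end{equation}
and we abbreviate $p_y=p_y^{\bar\lambda}$. Direct computation gives
\begin{equation}\label{e:h}
\partial_k^2\big(h+\tfrac12|k|\log s\big)=-\Av\frac1\rho,\qquad
\psi:=\partial_sh=\Av\frac{\beta}{2(|k|+\rho)}=\Av\frac{\sigma}{2s},\qquad
\frac{s^2}2\psi_s=-\Av\frac{\sigma^2}{8\rho}.
\end{equation}
The function $h+\frac12|k|\log s$ is smooth for $s>0$, and the $s$-derivatives of $\psi$ are continuous across $k=0$. By homogeneity,
\begin{equation}\label{e:symbol}
|\partial_k^a\partial_s^b\psi|\leq C_{ab}(|k|+\sqrt s)^{-1-a-2b}\qquad(k\neq0).
\end{equation}
The link with Taub-NUT, which we will not use, is that $2m+1/\rho$ is its Gibbons-Hawking potential.

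On $Q$ we use the coordinates
$$\kappa=y_1-y_2,\qquad\ell=\min(y_1,y_2)-\eta(\kappa),$$
so that $Q=\{\ell>-\eta(\kappa)\}$ and $dy=d\kappa\,d\ell$. Let $\pi_\ell(l)=e^{-\ell}\ell^l/l!$ and $\theta^\infty_\kappa(k)=(1-|k-\kappa|)_+$. We will compare $p_y$ with the product measures
$$q_y=\theta_\kappa\otimes\pi_\ell\quad(\ell>0),\qquad\qquad p^\infty_y=\theta^\infty_\kappa\otimes\pi_{\ell+\eta(\kappa)}$$
on $\Z\times\N$. Both have mean $y$. The second family is the degenerate solution mentioned in the introduction, since
\begin{equation}\label{e:degenerate}
\int_Qp^\infty_y(\alpha)\,dy=1\qquad\text{for all }\alpha .
\end{equation}

To measure the size of a function $g$ on $\N^2$ modulo affine functions we use the boxes
$$B=B_{a,b}=\{(k,l):|k-a|\leq1,\ b^2\leq l\leq(b+2)^2\},\qquad a\in\Z,\ b\in\N,$$
which have $|B|=3(4b+5)$ points. Define
$$o_B(g)=\min_{L\text{ affine}}\sum_{\alpha\in B}|g_\alpha-L(\alpha)|,\qquad\gamma_B=\frac1{(1+b)(1+b+|a|)},$$
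$$[g]=\sum_Bo_B(g),\qquad[g]_\gamma=\sum_B\gamma_Bo_B(g).$$
The essential property of the weight is that
\begin{equation}\label{e:L2}
\sum_B|B|\gamma_B^2<\infty .
\end{equation}
The goal of this section is the following estimate.

\begin{theorem}\label{t:error}
If $[g]<\infty$, then the integral
$$\cL(g)=\int_Q\langle p_y-p_y^\infty,g\rangle\,dy$$
converges absolutely, and $|\cL(g)|\leq C_1[g]_\gamma$ with $C_1$ depending only on $m$.
\end{theorem}

For finitely supported $g$ we have $\cL(g)=\sum F_\alpha(\bar\lambda)g_\alpha$ by \eqref{e:degenerate}. So the theorem gives $|F_\alpha(\bar\lambda)|\leq C\gamma_B$ for $\alpha\in B$, and by \eqref{e:L2} the energy $E(\bar\lambda)=\sum F_\alpha(\bar\lambda)^2$ is finite.

The proof needs two lemmas and some notation. For $y\in Q$ and $\alpha\in\N^2$ put
$$\tau=\sqrt{1+\ell_+},\qquad r=|\kappa|+\tau,\qquad\gamma=\frac1{r\tau},\qquad d=|k-\kappa|+\big|\sqrt l-\sqrt{\ell_+}\big|.$$
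For signed measures $\mu_y$ we write $\mu_y=\cO(\delta)$ if $|\mu_y(\alpha)|\leq C\delta\,\tau^{-1}e^{-cd}$. Stirling's formula and the inequality $l\log(l/\ell)-l+\ell\geq(\sqrt l-\sqrt\ell)^2$ give
\begin{equation}\label{e:poisson}
|\partial_\ell^a\pi_\ell(l)|\leq C\tau^{-1-a}e^{-c(\sqrt l-\sqrt\ell)^2},\qquad a=0,1,2.
\end{equation}
In particular $q_y\leq C\tau^{-1}e^{-cd^2}$ and $p_y^\infty=\cO(1)$.

Let $L_B$ be an affine function realizing $o_B=o_B(g)$. The distance between $B_{a,b}$ and $B_{a',b'}$ is $|a-a'|+|b-b'|$, and boxes at distance one are called adjacent.

\begin{lem}\label{l:chain}
(i) If $B=B_{a,b}$ and $B'$ are adjacent, then for all $\alpha$
\begin{equation}\label{e:adjacent}
|L_B(\alpha)-L_{B'}(\alpha)|\leq C\,\frac{o_B+o_{B'}}{|B|}\Big(1+|k-a|+\frac{|l-b^2|}{1+b}\Big).
\end{equation}
Moreover $|g_\alpha-L_{B_{0,0}}(\alpha)|\leq C(1+|\alpha|)^C[g]_\gamma$.

(ii) Let $[g]<\infty$ and let $\mu_y$ be null measures. Then
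$$\int_Q|\langle\mu_y,g\rangle|\,dy\leq
\begin{cases}C[g]&\text{if }\mu_y=\cO(1),\\ C[g]_\gamma&\text{if }\mu_y=\cO(\gamma).\end{cases}$$
The same holds if the integral in $\kappa$ is replaced by a sum over $\frac12\Z$. For the integral over $\{\ell\leq0\}$, the bound $C[g]_\gamma$ holds already when $\mu_y=\cO(1)$.
\end{lem}

\begin{proof}
By symmetry let $a\geq0$, and write $L_B-L_{B'}=A_0+A_1(k-a)+A_2(j-b^2)/(1+b)$. The set $B\cap B'$ meets two consecutive columns, each in at least $2b+2$ consecutive points. Hence $\sum|A_i|$ is at most $C$ times the average of $|L_B-L_{B'}|$ over $B\cap B'$, and this average is at most $C(o_B+o_{B'})/|B|$. As $|j-l|\leq|k-a|$, we obtain \eqref{e:adjacent}.

If $B'$ is at distance $D$ from $B$, we sum \eqref{e:adjacent} along a shortest chain of boxes and find
$$\sum_{B'}|g-L_B|\leq C(1+D)^3\sum_{\operatorname{dist}(B,B'')\leq D}o_{B''}.$$
This implies the rest of (i). Now let $B(y)$ be the box with indices $(\lfloor\kappa\rfloor,\lfloor\sqrt{\ell_+}\rfloor)$. If $\mu_y=\cO(\delta)$ is null, the last inequality gives
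$$|\langle\mu_y,g\rangle|=|\langle\mu_y,g-L_{B(y)}\rangle|\leq\frac{C\delta}{|B(y)|}\sum_Be^{-c\operatorname{dist}(B,B(y))}o_B .$$
The set $\{y:B(y)=B\}$ has area at most $C|B|$, its part in $\{\ell\leq0\}$ has area at most $C\gamma_B$, and $\gamma\leq C\gamma_B$ on it. Since $\gamma_B/\gamma_{B'}\leq(1+\operatorname{dist}(B,B'))^2$, part (ii) follows.
\end{proof}

Next we expand $p_y$. For $\ell\geq1$ put $\bar\psi=\langle\theta_\kappa,\psi(\cdot,\ell)\rangle$ and
$$\epsilon_y(k,l)=-\tfrac12\Av\frac1{\rho(\kappa,\ell)}\;\Pi_\kappa(k)+\big(\psi(k,\ell)-\bar\psi\big)(l-\ell)+\tfrac12\psi_s(\kappa,\ell)\big((l-\ell)^2-l\big).$$
This function is orthogonal to $1,k,l$ with respect to $q_y$. By \eqref{e:symbol} we have $q_y\epsilon_y=\cO(r^{-1})$.

\begin{lem}\label{l:expansion}
There is $\ell_0\geq2$ such that

(i) $p_y=q_y(1+\epsilon_y)+\cO(r^{-2})$ for $\ell\geq\ell_0$;

(ii) $p_y=\theta_\kappa\otimes\pi_{\ell_+}+\cO(r^{-1})$ for $\ell\leq\ell_0$.
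\end{lem}

\begin{proof}
By symmetry we assume $\kappa\geq0$. The sign $\equiv$ denotes equality modulo affine functions.

(i) Since $l=s-\frac12|k|$, we have
$$\bar\lambda-\log q_y\equiv H:=h(k,s)+\tfrac12|k|\log\ell .$$
Let $\bar s=\ell+\frac12\kappa+\eta(\kappa)$ be the mean of $s$. Consider first the zone $d\leq r/10$. There $\rho$ is comparable to $r$ at all points that occur below, and
$$|l-\ell|\leq Crd,\qquad s-\bar s=l-\ell+O(1+d),\qquad\bar s-\ell=O(r).$$
Write $R$ for any term that is $O(r^{-2}(1+d)^3)$. Taylor's formula with \eqref{e:h} and \eqref{e:symbol} gives
\begin{align*}
h(k,s)&=h(k,\bar s)+\psi(k,\bar s)(s-\bar s)+\tfrac12\psi_s(k,\bar s)(s-\bar s)^2+R,\\
h(k,\bar s)+\tfrac12|k|\log\ell&\equiv-\tfrac12\Av\rho(\kappa,\ell)^{-1}\,\Pi_\kappa(k)+k_-\log(\ell/\bar s)+R,\\
\psi(k,\bar s)(s-\bar s)&\equiv\big(\psi(k,\ell)-\bar\psi\big)(l-\ell)+R,\\
\psi_s(k,\bar s)(s-\bar s)^2&\equiv\psi_s(\kappa,\ell)\big((l-\ell)^2-l\big)+R.
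\end{align*}
The term $k_-\log(\ell/\bar s)$ vanishes unless $\kappa\leq d$. In that case $\ell\geq cr^2$, so this term is also of type $R$. Hence in the zone
$$H-L=\epsilon_y+R=O\big((1+d)^2/r\big),$$
where the discarded affine function has the form $L=O(r\log r)+O(\log r)(k-\kappa)+O(r^{-1})(s-\bar s)$. Outside the zone the definitions give
$$|H|+|L|\leq C(d\log d+d^2/r)\leq Cd^2\,r^{-1}\log r .$$
If $\ell_0$ is large, this is a small multiple of $d^2$, and the Gaussian decay of $q_y$ yields, for all $\alpha$,
\begin{equation}\label{e:tilt}
\big|q_ye^{H-L}-q_y(1+\epsilon_y)\big|\leq Cr^{-2}\tau^{-1}e^{-cd^2}.
\end{equation}

It remains to adjust the mass and the mean. The components of $Z=(1,\,k-\kappa,\,(j-y_2)/\tau)$ are a basis of the affine functions, and $|Z|\leq C(1+d)^2$. Their Gram matrix for $q_y$ is $\operatorname{diag}(1,V,1)+O(\tau^{-1})$. Only the $k_-$ part of $j$ pairs non-trivially with $q_y\epsilon_y$, so
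$$\langle q_y\epsilon_y,Z\rangle=O(r^{-1}\tau^{-1}e^{-c\kappa^2})=O(r^{-2}).$$
Consider the map $\xi\mapsto\langle q_ye^{H-L+\xi\cdot Z},Z\rangle$ on a small fixed ball in $\R^3$. By \eqref{e:tilt} its value at $0$ is $(1,0,0)+O(r^{-2})$. For $\ell_0$ large its derivative at $0$ has uniformly bounded inverse, and its second derivatives are uniformly bounded. So it takes the value $(1,0,0)$ at some $\xi=O(r^{-2})$. For this $\xi$ we have $p_y=q_ye^{H-L+\xi\cdot Z}$, and (i) follows from \eqref{e:tilt}.

(ii) For bounded $y$ the point $x=e^t$ is bounded. Indeed $\phi(t)\leq\phi(0)+y\cdot t$ by convexity, while $\phi(t)\geq N\max(t_1,t_2)-C_N$ for every $N$. Then $p_y(\alpha)\leq C^{|\alpha|}e^{\bar\lambda_\alpha}$, and the claim is clear.

Now let $\kappa$ be large, and let $L(k)$ be the tangent line of $h(\cdot,\kappa/2)$ at $\kappa$. As before, $h-L$ is $O((1+d)^2/r)$ for $d\leq r/10$ and $O(d^2r^{-1}\log r)$ elsewhere. Also $j=l$ unless $d\geq\kappa$. So for $|\xi|\leq1$ and $0\leq x\leq\ell_0+2$,
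$$\theta_\kappa(k)\,e^{h-L+\xi(k-\kappa)}\frac{x^j}{l!}=\theta_\kappa(k)\,e^{\xi(k-\kappa)}\frac{x^l}{l!}+\cO(r^{-1}).$$
Normalize the left side to have mass one. Up to $O(r^{-1})$, the mean of $k-\kappa$ is then a function of $\xi$ that vanishes at $0$ and has derivative at least $c$. The mean of $j$ is $x+O(r^{-1})$, and it vanishes when $x=0$. Apply the Poincar\'e-Miranda theorem on the rectangle $|\xi|\leq C/r$, $(y_2-C/r)_+\leq x\leq y_2+C/r$. It gives a point at which the means of $k$ and $j$ are $\kappa$ and $y_2$. At that point $x>0$, so the normalized measure is $p_y$. Since $|y_2-\ell_+|\leq\eta(\kappa)$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:error}]
By Lemma \ref{l:expansion} the null measure $p_y-p_y^\infty$ is $\cO(1)$, so absolute convergence follows from Lemma \ref{l:chain}. Call a term \emph{negligible} if it is bounded by $C[g]_\gamma$.

Put $u(k,\ell)=\sum_l\pi_\ell(l)g(k,l)$, and let $\nabla U(k)=U(k+\frac12)-U(k-\frac12)$. With $\delta_0$ the indicator of $k=0$, define
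$$D_1u=\nabla^2u-\delta_0\,\partial_\ell u,\qquad D_2u=\nabla\partial_\ell u,\qquad D_3u=\partial_\ell^2u .$$
Here $D_1u$ and $D_3u$ are defined at integers and $D_2u$ at half-integers $\nu$. For $g=s$ we have $u=\ell+\frac12|k|$, so all three vanish when $g$ is affine. By \eqref{e:poisson} they are given by null measures of size $\cO(1)$, $\cO(\tau^{-1})$ and $\cO(\tau^{-2})$. For a triple of coefficients $T=(T_1,T_2,T_3)$ we write
$$T[g]=\sum_{a=1}^3\sum_k\int_0^\infty T_a\,D_au\,d\ell ,$$
where $k$ runs over the half-integers when $a=2$. By Lemma \ref{l:chain}, $T[g]$ converges absolutely if $T=(O(1),O(\tau),O(\tau^2))$, and it is negligible if
\begin{equation}\label{e:negl}
T=\big(O(\gamma),\,O(1/r),\,O(\tau/r)\big).
\end{equation}

\smallskip
\emph{Step 1: the difference $p_y-q_y$.} The part of $\cL(g)$ over $\{\ell\leq0\}$ is negligible by Lemma \ref{l:chain}. So is the integral of $\langle p_y-q_y,g\rangle$ over $\{0<\ell\leq\ell_0\}$, by Lemma \ref{l:expansion}(ii). For $\ell\geq\ell_0$ we introduce
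$$M_\kappa(k)=\sum_{k'}\theta_\kappa(k')\Pi_\kappa(k')(k'-k)_+,\qquad
\Gamma_\kappa(\nu,\nu')=\operatorname{Cov}_{\theta_\kappa}(1_{k>\nu},1_{k>\nu'}).$$
Both have Gaussian decay away from $\kappa$, and $\nabla^2M_\kappa=\theta_\kappa\Pi_\kappa$. Using $(l-\ell)\pi_\ell=\ell\,\partial_\ell\pi_\ell$, $((l-\ell)^2-l)\pi_\ell=\ell^2\partial_\ell^2\pi_\ell$ and \eqref{e:h}, we get
\begin{align*}
\langle q_y\epsilon_y,g\rangle={}&-\tfrac12\Av\frac1{\rho(\kappa,\ell)}\sum_kM_\kappa(k)\nabla^2u(k,\ell)
+\tfrac12\sum_{\nu,\nu'}\Gamma_\kappa(\nu,\nu')\Av\nabla\sigma(\nu',\ell)\,D_2u(\nu,\ell)\\
&-\Av\frac{\sigma^2}{8\rho}(\kappa,\ell)\sum_k\theta_\kappa(k)D_3u(k,\ell).
\end{align*}
Replacing $\nabla^2u$ by $D_1u$ changes this functional by a measure of size $\cO(\gamma)$ and makes it null. By Lemma \ref{l:expansion}(i) it then differs from $p_y-q_y$ by a null measure of size $\cO(\gamma)$, whose contribution is negligible.

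We now integrate in $\kappa$. By periodicity $\int_\R M_\kappa(k)\,d\kappa=\int_0^1\sum_kM_\kappa(k)\,d\kappa=w/2$. In the same way $\int_\R\Gamma_\kappa(\nu,\nu')\,d\kappa=\Gamma(\nu-\nu')$, where $\Gamma$ is even, decays exponentially and has sum $v$. The $k$-derivatives of $1/\rho$, $\partial_k\rho$ and $\sigma^2/\rho$ are $O(r^{-2})$, $O(r^{-1})$ and $O(\tau^2/r^2)$. So freezing these coefficients produces only errors of the form \eqref{e:negl}. Since $\nabla\sigma=\nabla\rho-\sgn$, we are left on $\{\ell\geq\ell_0\}$ with the triple
$$\Big(-\Av\frac{w}{4\rho},\ \ \frac v2\Av\nabla\sigma+\zeta_1,\ \ -\Av\frac{\sigma^2}{8\rho}\Big).$$
Here $\zeta_1=\frac12(v\sgn-\Gamma*\sgn)$ is odd, decays exponentially and does not depend on $\ell$. From now on $\rho$ and $\sigma$ are evaluated at $s=\ell$.

\smallskip
\emph{Step 2: the difference $q_y-p_y^\infty$.} As functions of $k$, we have $\theta_\kappa-\theta_\kappa^\infty=\nabla^2\eta(\kappa-\cdot)$. So for $\ell>0$, with $\eta=\eta(\kappa)$,
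\begin{align*}
\langle q_y-p_y^\infty,g\rangle={}&\sum_k\eta(\kappa-k)D_1u(k,\ell)
+\eta\sum_k\theta^\infty_\kappa(k)\big(\partial_\ell u(0,\ell)-\partial_\ell u(k,\ell)\big)\\
&-\sum_k\theta_\kappa^\infty(k)\int_0^\eta(\eta-t)D_3u(k,\ell+t)\,dt .
\end{align*}
Integration over $\{\ell>0\}$ gives the triple $(\eta_0,\zeta_2,O(e^{-|k|}))$, where
$$\zeta_2(\nu)=-\sgn(\nu)\sum_{k>|\nu|}\int_\R\eta(\kappa)\theta_\kappa^\infty(k)\,d\kappa .$$
Put $\zeta=\zeta_1+\zeta_2$. Steps 1 and 2 show that, up to negligible terms, $\cL(g)=T[g]$ with
\begin{equation}\label{e:T}
T=(\eta_0,0,0)+1_{\ell\geq\ell_0}\Big(-\Av\frac{w}{4\rho},\ \ \frac v2\Av\nabla\sigma+\zeta,\ \ -\Av\frac{\sigma^2}{8\rho}\Big).
\end{equation}

\smallskip
\emph{Step 3: cancellation.} For functions $X(k,\ell)$ and $Y(\nu,\ell)$ that are smooth in $\ell$ and vanish at $\ell=0$, set
$$\cN(X,Y)=\big(\partial_\ell X,\ -\nabla X-\partial_\ell Y,\ \nabla Y-\delta_0X\big).$$
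We have the identities $\partial_\ell D_1=\nabla D_2-\delta_0D_3$ and $\partial_\ell D_2=\nabla D_3$. Summation and integration by parts therefore give $\cN(X,Y)[g]=0$ when $X$ and $Y$ have bounded support.

As $\zeta$ is odd, there is an exponentially decaying $X_0(k)$ with $\nabla X_0=-\zeta$. Let $\chi_0(\ell)$ be smooth, equal to $0$ for $\ell\leq1$ and to $1$ for $\ell\geq2$. We choose
$$X=\eta_0\ell+\chi_0\Big(X_0-\Av\frac{w\sigma}{2\beta}\Big),\qquad
Y=\chi_0\sgn(\nu)\Av\Big(\frac{\sigma^2}{16}-\frac{w\sigma}{4\beta}\Big),$$
and claim that $T-\cN(X,Y)$ satisfies \eqref{e:negl}. For $\ell\leq\ell_0$ this holds because $X_0$, $\sigma$ and $\partial_\ell\sigma$ are $O(1/r)$ on $\{1\leq\ell\leq\ell_0\}$. For $\ell\geq\ell_0$ we use
$$\partial_\ell\sigma=\frac\beta{2\rho},\qquad\partial_k\sigma=-\sgn(k)\frac\sigma\rho,\qquad0\leq\sigma\leq C\tau .$$
The first components agree exactly. The second component of $\cN(X,Y)$ is
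$$\Av\Big[\Big(\frac w{2\beta}+\frac\beta{16}\Big)\nabla\sigma\Big]+\zeta+O(1/r),$$
and $\frac w{2\beta}+\frac\beta{16}=\frac v2$ for $\beta=\beta_\pm$. The third component is $-\Av\frac{\sigma^2}{8\rho}+O(\tau/r)$ for $k\neq0$. At $k=0$ we use $\sigma(\frac12,\ell)=\sqrt{\beta\ell}-\frac12+O(\tau^{-1})$ and find
$$2Y(\tfrac12,\ell)-X(0,\ell)=\Big(\frac{\Av\beta}8-\eta_0\Big)\ell-\Av\frac{\sqrt{\beta\ell}}8+O(1).$$
The first term vanishes by the choice of $c_\pm$, and the second is $T_3(0,\ell)$. This proves the claim.

Finally, let $\chi$ be a smooth compactly supported function equal to $1$ near $0$, and put $\chi_R=\chi(k/R)\chi(\ell/R^2)$. Since $|X|,|Y|\leq C\ell$, the triples $\cN(\chi_RX,\chi_RY)$ are $(O(1),O(\tau),O(\tau^2))$ uniformly in $R\geq1$. They converge pointwise to $\cN(X,Y)$. By dominated convergence $\cN(X,Y)[g]=0$, so $T[g]$ is negligible.
\end{proof}

\section{The evolution equation and long time existence}

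We write the Kempf-Ness function in terms of relative entropy, using the description of exponential families as entropy minimizers (see \cite{C}). For probability measures on $\N^2$ let
$$\Ent(\mu|p)=\sum_\alpha p(\alpha)\,\Lambda\Big(\frac{\mu(\alpha)}{p(\alpha)}\Big),\qquad\Lambda(t)=t\log t-t+1\geq0 .$$
For finitely supported $g$ put
$$\Psi_y(g)=\max\big\{\langle\mu,g\rangle-\Ent(\mu|p_y):\ \mu\text{ a probability measure with mean }y\big\}.$$
The expression in braces differs from $-\Ent(\mu|p_y^{\bar\lambda+g})$ by a constant, so the maximum is attained only at $\mu=p_y^{\bar\lambda+g}$. For a finite set $S\subset\N^2$, the function $\Psi_y$ is therefore convex and $C^1$ on the space $\R^S$ of functions supported in $S$. Its gradient is the restriction of $p_y^{\bar\lambda+g}$ to $S$, and $\Psi_y(0)=0$. We define
$$\cM(g)=\int_Q\Psi_y(g)\,dy-\sum_\alpha g_\alpha .$$
In \cite{SS} the high modes are damped by geometric factors. It is convenient here to freeze them, and so we consider
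\begin{equation}\label{e:flow}
\frac d{dt}g_\alpha(t)=-1_S(\alpha)\,F_\alpha(\bar\lambda+g(t)),\qquad g(0)=0 .
\end{equation}

\begin{prop}\label{p:flow}
The function $\cM$ is convex and $C^1$ on $\R^S$, with $\partial\cM/\partial g_\alpha=F_\alpha(\bar\lambda+g)$. Equation \eqref{e:flow} has a unique solution for $t\in[0,\infty)$, and
\begin{equation}\label{e:decrease}
\cM(g(t))=-\int_0^t\sum_{\alpha\in S}F_\alpha(\bar\lambda+g(t'))^2\,dt'\leq0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\mu=p_y^{\bar\lambda+g}$ and $a=\mu(S)/p_y(S)$. By Jensen's inequality and the maximality of $\mu$,
$$p_y(S)\Lambda(a)\leq\Ent(\mu|p_y)\leq\langle\mu-p_y,g\rangle\leq\|g\|_\infty(1+a)\,p_y(S).$$
Hence $\mu(S)\leq e^{1+2\|g\|_\infty}p_y(S)$. The function $p_y(S)$ is integrable by Lemma \ref{l:expansion}, so we may differentiate under the integral. This proves the first statement.

A local solution of \eqref{e:flow} exists by Peano's theorem. By convexity the $\ell^2$ distance between two solutions of the differential equation is non-increasing. This gives uniqueness. Applied to time translates, it shows that the speed is non-increasing, hence at most $E(\bar\lambda)^{1/2}$. So the solution is global, and \eqref{e:decrease} is the chain rule.
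\end{proof}

\section{A priori bounds}

To let $t\to\infty$ and to remove the truncation we need estimates that do not depend on $t$ or $S$. Adding an affine function to $\lambda$ does not change $p_y^\lambda$, so it is enough to have them modulo affine functions.

\begin{theorem}\label{t:bounds}
There is a constant $C$ with the following property. If $g$ is finitely supported and $\cM(g)\leq0$, then $\cM(g)\geq-C$, and for some affine function $L$
$$|g_\alpha-L(\alpha)|\leq C(1+l+|k|^{3/2})\qquad\text{for all }\alpha .$$
\end{theorem}

\subsection{Integral bounds}
We split $\cM=\cL+\mathcal D$, where
$$\mathcal D(g)=\int_Q\big(\Psi_y(g)-\langle p_y,g\rangle\big)\,dy .$$
The integrand is non-negative. More precisely, for every probability measure $\mu$ with mean $y$,
\begin{equation}\label{e:test}
\Psi_y(g)-\langle p_y,g\rangle\geq\langle\mu-p_y,g\rangle-\Ent(\mu|p_y).
\end{equation}

\begin{lem}\label{l:lower}
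There are $t_0,C_2>0$ such that, for all numbers $t_B\in[0,t_0]$ with $\sum t_B^2|B|<\infty$,
$$\sum_Bt_B\,o_B(g)\leq\mathcal D(g)+C_2\sum_Bt_B^2|B| .$$
\end{lem}

\begin{proof}
For $B=B_{a,b}$ let $U_B=\{a<\kappa<a+1,\ b^2+\frac12<\ell<(b+1)^2\}$. These sets are disjoint, and the area $|U_B|$ is comparable to $|B|$. For $y\in U_B$ and $\alpha\in B$, Stirling's formula gives $q_y(\alpha)\geq c/|B|$. Hence also $p_y(\alpha)\geq c/|B|$. This follows from Lemma \ref{l:expansion} for all but finitely many boxes, and from compactness for the others.

By duality there is a null measure $\mu_B$ supported in $B$ with $|\mu_B(\alpha)|\leq1$ and $\langle\mu_B,g\rangle=o_B(g)$. If $t_0$ is small, then $\mu=p_y+t_B\mu_B/|U_B|$ is a probability measure with mean $y$, and
$$\Ent(\mu|p_y)\leq\sum_\alpha\frac{(\mu(\alpha)-p_y(\alpha))^2}{p_y(\alpha)}\leq Ct_B^2 .$$
Now integrate \eqref{e:test} over $U_B$ and sum over $B$.
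\end{proof}

Together with Theorem \ref{t:error}, this lets $\mathcal D$ absorb $\cL$ far from the origin, where $\gamma_B$ is small. Near the origin the error of $\bar\lambda$ need not be small, and this is where the degenerate solution enters.

\begin{prop}\label{p:stable}
There is a constant $C$ such that $[g]_\gamma\leq C$ for all finitely supported $g$ with $\cM(g)\leq0$.
\end{prop}

\begin{proof}
Suppose that $\cM(g_N)\leq0$ and $A_N=[g_N]_\gamma\to\infty$. By Lemma \ref{l:chain}(i) we can subtract affine functions from $g_N/A_N$ to get functions $G_N$ with a common polynomial bound. After passing to a subsequence, $G_N\to G$ pointwise. By Theorem \ref{t:error},
\begin{equation}\label{e:DL}
\mathcal D(g_N)/A_N\leq-\cL(G_N)\leq C_1 .
\end{equation}
Fix $K>0$ and apply Lemma \ref{l:lower} with $t_B=\min(t_0,K\gamma_B)$. In view of \eqref{e:L2},
$$\limsup_{N\to\infty}\sum_B\min(t_0,K\gamma_B)\,o_B(G_N)\leq C_1 .$$
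Letting $K\to\infty$ gives $[G]\leq C_1/t_0$. The same inequality shows that the boxes with $\gamma_B\leq t_0/K$ contribute at most $C_1/K$ to $[G_N]_\gamma$ in the limit, and there are only finitely many other boxes. Hence $[G_N-G]_\gamma\to0$. In particular $[G]_\gamma=1$, and $\cL(G_N)\to\cL(G)$ by Theorem \ref{t:error}.

Let $\Theta(y)=\liminf_NA_N^{-1}\big(\Psi_y(g_N)-\langle p_y,g_N\rangle\big)$. By Fatou's lemma and \eqref{e:DL},
\begin{equation}\label{e:fatou}
\int_Q\Theta\,dy\leq-\cL(G)=\int_Q\langle p_y^\infty-p_y,G\rangle\,dy .
\end{equation}
Let $\mu$ be a probability measure with mean $y$ that differs from $p_y^\infty$ at finitely many points. Then $\Ent(\mu|p_y)<\infty$, because $\log p_y$ has polynomial growth. So \eqref{e:test} gives $\Theta(y)\geq\langle\mu-p_y,G\rangle$. The choice $\mu=p_y^\infty$ together with \eqref{e:fatou} shows that $\Theta(y)=\langle p_y^\infty-p_y,G\rangle$ for almost every $y$. For these $y$ we conclude that
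$$\langle\mu-p_y^\infty,G\rangle\leq0\qquad\text{for all such }\mu .$$

If $a<\kappa<a+1$, then $p_y^\infty$ is positive on the two columns $k=a$ and $k=a+1$. We may therefore take for $\mu-p_y^\infty$ a small multiple, of either sign, of any finitely supported null measure on these columns. It follows that $G$ agrees with an affine function on each pair of consecutive columns. Thus $G=c's+U(k)$ for a constant $c'$ and a function $U$ on $\Z$.

Every box $B_{a,b}$ contains three equally spaced collinear points of $\N^2$ with $k=a-1,a,a+1$. So $o_{B_{a,b}}(G)\geq\frac12|\nabla^2U(a)|$ for all $b$. As $[G]<\infty$, this forces $\nabla^2U=0$. Then $G$ is affine, which contradicts $[G]_\gamma=1$.
\end{proof}

\subsection{Pointwise bounds}

\begin{proof}[Proof of Theorem \ref{t:bounds}]
By Proposition \ref{p:stable} and Theorem \ref{t:error} we have $|\cL(g)|\leq C$. Hence $\cM(g)\geq\cL(g)\geq-C$ and $\mathcal D(g)\leq C$. Lemma \ref{l:lower} with $t_B=\min\big(t_0,\,o_B/(2C_2|B|)\big)$ now gives $\sum t_Bo_B\leq C$. In particular $o_B\leq C$ whenever $t_B=t_0$, so that $o_B/|B|\leq Ct_B$ for every box. Therefore
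\begin{equation}\label{e:osc}
\sum_B|B|\Big(\frac{o_B}{|B|}\Big)^2\leq C .
\end{equation}

Take $L=L_{B_{0,0}}$. Given $\alpha=(k,l)$ let $b=\lfloor\sqrt l\rfloor$, and move through adjacent boxes from $B_{0,0}$ to $B_{0,b}$ and then to $B_{k,b}$. By \eqref{e:adjacent}, \eqref{e:osc} and the Cauchy-Schwarz inequality,
\begin{align*}
|L_{B_{0,b}}(\alpha)-L(\alpha)|&\leq C\sum_{b'\leq b}\frac{o_{B_{0,b'}}}{|B_{0,b'}|}\Big(1+|k|+\frac l{1+b'}\Big)
\leq C\Big((1+|k|)\sqrt{\log(2+b)}+l\Big),\\
|L_{B_{k,b}}(\alpha)-L_{B_{0,b}}(\alpha)|&\leq C(1+|k|)\sum_{|a|\leq|k|}\frac{o_{B_{a,b}}}{|B_{a,b}|}\leq C(1+|k|)^{3/2},\\
|g_\alpha-L_{B_{k,b}}(\alpha)|&\leq o_{B_{k,b}}\leq C(1+b)^{1/2}.
\end{align*}
Each right side is at most $C(1+l+|k|^{3/2})$.
\end{proof}

\section{Infinite time convergence}

We return to the flow \eqref{e:flow} and prove Theorem \ref{t:main}. Let $S_N$ be finite sets increasing to $\N^2$. Since $[\,\cdot\,]_\gamma$ is a norm on $\R^{S_N}$, the flow with $S=S_N$ stays bounded by Proposition \ref{p:stable}. By \eqref{e:decrease} and the lower bound on $\cM$, its speed tends to zero along a sequence of times. A limit point $g_N\in\R^{S_N}$ satisfies
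\begin{equation}\label{e:finite}
\cM(g_N)\leq0,\qquad F_\alpha(\bar\lambda+g_N)=0\quad\text{for }\alpha\in S_N .
\end{equation}

Put $\lambda^N=\bar\lambda+g_N-L_N$, with $L_N$ given by Theorem \ref{t:bounds}. Since $h=O(1+l+|k|^{3/2})$, the sequences $\lambda^N$ satisfy \eqref{e:asym} uniformly in $N$. A diagonal subsequence converges pointwise to some $\lambda$ satisfying \eqref{e:asym}. The associated entire functions converge locally uniformly to $f_m=\sum e^{\lambda_\alpha}x^\alpha$. Hence $p_y^{\lambda^N}(\alpha)\to p_y^\lambda(\alpha)$ for all $y$ and $\alpha$.

We must check that no mass escapes to infinity in $y$. By \eqref{e:finite} and the definition of $\Psi_y$,
$$\int_Q\Ent(p_y^{\lambda^N}|p_y)\,dy=\int_Q\big(\langle p_y^{\lambda^N},g_N\rangle-\Psi_y(g_N)\big)\,dy=-\cM(g_N)\leq C .$$
So for each fixed $\alpha$,
$$\int_Q\Lambda\Big(\frac{p_y^{\lambda^N}(\alpha)}{p_y(\alpha)}\Big)\,p_y(\alpha)\,dy\leq C .$$
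As $\Lambda$ is superlinear, the ratios are uniformly integrable for the finite measure $p_y(\alpha)\,dy$. Vitali's theorem gives $F_\alpha(\lambda)=\lim_NF_\alpha(\lambda^N)=0$, so $\lambda$ solves \eqref{e:bal}.

Now let $n\geq2$, and write $e^{\Phi_m}=\sum_{\alpha\in\N^n}a_\alpha|z^\alpha|^2$, where all $a_\alpha>0$. The form $\omega$ is the pull-back of the Fubini-Study form under the embedding $z\mapsto[\sqrt{a_\alpha}\,z^\alpha]$ into $\mathbb P(\ell^2)$, so it is K\"ahler. It is the product of the metric just constructed on $\C^2$ with a Euclidean factor. Thus the monomials $\sqrt{a_\alpha}\,z^\alpha$ are an orthonormal basis of $\mathcal H_{\Phi_m}$, and $e^{-\Phi_m}K_{\Phi_m}\equiv1$.

Completeness follows from Kobayashi's argument \cite{K}. For each $\alpha$ we have $e^{\Phi_m}\geq c_\alpha|z^\alpha|^2|z|^2$. So the unit vectors $e^{-\Phi_m/2}(\sqrt{a_\alpha}\,z^\alpha)_\alpha$ tend weakly to zero as $z\to\infty$. The image of a divergent path therefore has no limit in $\mathbb P(\ell^2)$, and so it has infinite length.

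It remains to distinguish the metrics. We include the Euclidean metric as the case $m=0$, with $\Phi_0=|z|^2$. A complete flat K\"ahler metric on $\C^n$ is holomorphically isometric to it. Let $\Xi$ be a holomorphic isometry between the metrics with parameters $m,m'\geq0$. A biholomorphism of $\C^n$ that commutes with the standard torus $T^n$ is a diagonal linear map. So $T^n$ is a maximal compact torus in the Lie group of holomorphic isometries of either metric. In a connected Lie group such tori are conjugate, by the Cartan-Iwasawa-Malcev theorem. We may thus assume that $\Xi$ normalizes $T^n$.

Each component of $\Xi$ is then a monomial, so $\Xi$ permutes and rescales the coordinates. Two torus invariant potentials of the same metric differ by a constant. Hence $e^{\Phi_m}$ and $e^{\Phi_{m'}}$ agree up to a constant factor and such a change of coordinates. These operations preserve the number
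$$\max_{1\leq i\leq n}\ \lim_{k\to\infty}\frac{-\log a_{k\mathbf e_i}}{k^2},$$
where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis of $\Z^n$. By \eqref{e:asym} this number is $m$, and for $\Phi_0$ it is $0$. So $m=m'$, and Theorem \ref{t:main} is proved. \qed

\end{document}
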